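\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\del{\partial}
\def\wh{\widehat}
\def\ol{\overline}
\def\one{\mathbf{1}}
\def\mc{\mathcal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Weak* Solutions and the Onset of Fracture:\\ A Sharp Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which stress-strain laws allow a crack to form in an entropy weak* solution of one-dimensional elastodynamics. The strain is a Radon measure, and the cracks are its singular part. Let $\tau_\infty$ be the limit of the stress $\tau(u)$ at infinite strain. We prove that the singular part is nonincreasing in time in every such solution if and only if $\int^\infty(\tau_\infty-\tau)\,du=\infty$. No piecewise smoothness is assumed, the strain may be unbounded, and Cantor parts are allowed. When the integral converges and the material is softening, we construct entropy solutions in which a homogeneously strained bar breaks at once. This extends and corrects a theorem of Miroshnikov and Young. In gas dynamics the same criterion decides whether a vacuum can form, and it differs from the classical criterion given by the Riemann problem.
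\end{abstract}

\section{Introduction}

The longitudinal motion of an elastic bar is governed, in material coordinates, by the system
\begin{equation}\label{elast}
 \del_tu-\del_xv=0,\qquad \del_tv-\del_x\tau(u)=0,
\end{equation}
where $u>0$ is the strain, $v$ is the velocity, and the stress $\tau$ is an increasing function. When the bar breaks, the strain becomes a measure $U=u\,dx+\mu$, whose singular part $\mu$ records the positions and widths of the cracks. A basic question is whether $\mu$ can grow in a motion that does not create energy.

Motivated by the cavitating solutions of Pericak-Spector and Spector~\cite{PS}, Giesselmann and Tzavaras~\cite{GT} computed the energy of one explicit cracking motion and found that the crack raises it. Miroshnikov and Young~\cite{MY} then placed the problem in their framework of weak* solutions~\cite{MY1}, in which \eqref{elast} is an ODE in a space of measures. They concluded that an entropy solution cannot open a crack. Their argument treats a solution which is smooth off a single curve, and it assumes that the strain has a finite limit at the crack. The second assumption is absent from their statement, but it cannot be omitted. Indeed, if
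\begin{equation}\label{riem}
 \int^\infty\sqrt{\tau'(u)}\;du<\infty
\end{equation}
for a softening material, then their own solution of the vacuum Riemann problem, read as an elastic motion, opens a crack and conserves energy.

In this paper we remove both assumptions and find the exact class of materials for which the conclusion is true. With $\tau_\infty=\lim_{u\to\infty}\tau(u)$ and $\tau(u_0)=0$, set
\begin{equation}\label{G}
 G:=\int_{u_0}^\infty\big(\tau_\infty-\tau(u)\big)\,du,
\end{equation}
with $G=\infty$ if $\tau_\infty=\infty$. Our main result, Theorem~\ref{main}, states that \emph{$\mu(t)$ is nonincreasing in every entropy weak* solution if and only if $G=\infty$.} If $G<\infty$ and the material is softening, then for all $\lambda,\kappa>0$ the data
\begin{equation}\label{data}
 U(0)=\lambda\,dx,\qquad v(0,x)=\kappa\,\sgn(x)\log\frac1{|x|}
\end{equation}
launch an entropy solution which cracks immediately. Thus the threshold is not the condition \eqref{riem} familiar from the Riemann problem~\cite{LS,CY}. There are materials for which no Riemann problem produces a crack, but which break under the data \eqref{data}.

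The proof that $\mu$ cannot grow has two parts. We first compute the entropy production on the crack set of an arbitrary weak* solution. It equals $(\tau_\infty-\tau)\,\mu'$, so a crack can grow only where the stress is saturated at $\tau_\infty$. We then show that if $G=\infty$, the measure $\del_xv$ gives no mass to the saturated set. This is the main step. It is a capacity-type argument, based on truncations of Bernoulli's law, and it requires no information on the geometry of the shocks or cracks.

In Section~\ref{sec:pre} we fix notation, and in Section~\ref{sec:w} we prove the two facts just described. Section~\ref{sec:ex} contains the solutions which fracture. In Section~\ref{sec:main} we assemble the criterion, compare it with earlier results and say what remains open. Section~\ref{sec:gas} treats the vacuum in gas dynamics.

\section{Preliminaries}\label{sec:pre}

\subsection{The Stress}

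Throughout we assume that
\begin{equation}\label{hyp}
 \tau\in C^1(0,\infty),\qquad \tau'>0,\qquad \tau(0+)=-\infty,\qquad \tau(u_0)=0,
\end{equation}
and we set $W(u)=\int_{u_0}^u\tau$. The material is \emph{softening} if also $\tau\in C^2$ and $\tau''<0$. The laws considered in~\cite{MY} are of this type, but we use softening only where we say so.

If $\tau_\infty<\infty$, then $G$ is the area between the graph of $\tau$ and its asymptote. Slicing this region horizontally gives $G=\int_0^{\tau_\infty}(\tau^{-1}(s)-u_0)\,ds$. Hence, for any $C>0$,
\begin{equation}\label{area}
 G<\infty\quad\iff\quad x\mapsto\tau^{-1}(\tau_\infty-C|x|)\ \text{ is integrable near }0.
\end{equation}

\subsection{Measures Depending on Time}

Let $M_{loc}$ denote the Radon measures on $\RR$, and let $Q=(0,T)\times\RR$. The space $L^q_{w*}=L^q_{w*}(0,T;M_{loc})$, $1\le q\le\infty$, consists of the weak* measurable families $m(t)$ such that $|m(\cdot)|(K)\in L^q(0,T)$ for each compact $K$. We identify such a family with the measure $dt\otimes m(t)$ on $Q$, whose total variation is $dt\otimes|m(t)|$.

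We write $m\in W^{1,q}_{w*}$ if $m$ and its distributional time derivative $m'$ both lie in $L^q_{w*}$. Then $m$ has a representative, which we always use, such that
\begin{equation}\label{ftc}
 m(t)(E)-m(s)(E)=\int_s^tm'(r)(E)\,dr,\qquad 0\le s\le t\le T,
\end{equation}
for every bounded Borel set $E$. This is the fundamental theorem for the Gelfand integral~\cite[\S2.3]{MY}, extended from test functions to Borel sets by a monotone class argument.

\subsection{Functions of Bounded Variation}

For $a\in BV_{loc}(\RR)$ we write $a^\pm$ for the one-sided limits, and set
\[
 [a]=a^+-a^-,\qquad a_\theta=a^-+\theta\,[a]\quad(0\le\theta\le1).
\]
We use the chain and product rules in one variable~\cite[Theorem 3.96]{AFP}. For $F\in C^1$ and $a,b\in BV_{loc}(\RR)$, they read
\begin{equation}\label{chain}
 \DD_xF(a)=\Big(\int_0^1F'(a_\theta)\,d\theta\Big)\DD_xa,\qquad
 \DD_x(ab)=a_{1/2}\,\DD_xb+b_{1/2}\,\DD_xa .
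\end{equation}
For functions of $(t,x)$ this notation refers to $x$, with $t$ fixed. The one-sided limits are limits of one-sided averages, so they can be taken jointly Borel measurable.

\section{Weak* Solutions}\label{sec:w}

We write the Lebesgue decomposition of the strain, and the resulting stress, as
\[
 U(t)=u(t,\cdot)\,dx+\mu(t),\qquad S=\tau(u).
\]

\begin{definition}\label{def}
A \emph{weak* solution} of \eqref{elast} is a pair $U,v\in W^{1,q}_{w*}$ such that, for a.e.\ $t$, we have $u>0$ a.e., $\mu(t)\ge0$ and $v(t),S(t)\in BV_{loc}$, and such that
\begin{equation}\label{ode}
 U'=\DD_xv,\qquad v'=\DD_xS .
\end{equation}
It is an \emph{entropy} solution if the energy
\[
 \wh\eta=\big(\tfrac12v^2+W(u)\big)\,dx+\tau_\infty\,\mu
\]
lies in $W^{1,q}_{w*}$, the measure $\DD_x(vS)$ lies in $L^q_{w*}$, and
\[
 \mc P:=\wh\eta\,'-\DD_x(vS)\le0 .
\]
If $\tau_\infty=\infty$, finiteness of $\wh\eta$ is understood to mean $\mu=0$.
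\end{definition}

This is the definition of~\cite[\S6.1]{MY}, up to two points. First, the stress there contains a singular term proportional to $\lim_{u\to\infty}\tau(u)/u$. That term vanishes in any weak* solution, because a measure whose derivative is a measure is a function. Second, only the atoms of $\mu$ carry energy there, while we charge all of $\mu$, as in the relaxation of Goffman and Serrin~\cite{GS}. We return to this point in Section~\ref{sec:comp}.

The case $q=1$ is the most general, and we take $q=1$ in the rest of this section. We also assume $\tau_\infty<\infty$, since otherwise entropy solutions have no cracks. By \eqref{ftc} and \eqref{ode}, $v\in C([0,T];L^1_{loc})$, and for $s\le t$
\begin{equation}\label{var}
 |u(t)-u(s)|\,dx+|\mu(t)-\mu(s)|=|U(t)-U(s)|\le\int_s^t|\DD_xv(r)|\,dr
\end{equation}
as measures on $\RR$.

\subsection{Entropy Production on the Crack Set}

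Choose a dense sequence of times $t_j$, and a Lebesgue null Borel set $N$ which carries every $\mu(t_j)$. By \eqref{var}, $N$ carries $\mu(t)$ for all $t$. We call $\Gamma=(0,T)\times N$ the \emph{crack set}.

\begin{lemma}\label{prod}
In any weak* solution, $\mu\in W^{1,1}_{w*}$ and
\[
 \mu'=\one_\Gamma\,\DD_xv,\qquad \one_\Gamma\,\DD_xS=0 .
\]
In particular, $S(t)$ is continuous at every point of $N$ for a.e.\ $t$. If also $\wh\eta\in W^{1,1}_{w*}$ and $\DD_x(vS)\in L^1_{w*}$, then
\begin{equation}\label{P}
 \one_\Gamma\,\mc P=(\tau_\infty-S)\,\mu' .
\end{equation}
\end{lemma}

\begin{proof}
Let $E\subset N$ be a bounded Borel set. Since $E$ is Lebesgue null, the measures $U(t)$, $v(t)\,dx$ and $\wh\eta(t)$ assign to it the masses $\mu(t)(E)$, $0$ and $\tau_\infty\,\mu(t)(E)$, the last for a.e.\ $t$. Applying \eqref{ftc} and \eqref{ode} on the rectangle $R=(s,t)\times E$, we get
\[
 \DD_xv(R)=\mu(t)(E)-\mu(s)(E),\qquad \DD_xS(R)=0,\qquad \wh\eta\,'(R)=\tau_\infty\,\DD_xv(R),
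\]
the last for a.e.\ $s$ and $t$. These rectangles determine a measure on $\Gamma$. This proves the first two identities and shows that $\one_\Gamma\,\wh\eta\,'=\tau_\infty\,\mu'$.

For a.e.\ $t$ we now have $|\DD_xS(t)|(N)=0$. Hence $S^+=S^-$ on $N$, and the product rule gives $\one_N\,\DD_x(vS)=S\,\one_N\,\DD_xv$. Subtracting yields \eqref{P}.
\end{proof}

Define the \emph{saturated sets}
\[
 Z^\pm=\big\{(t,x)\in Q:\ S^\pm(t,x)=\tau_\infty\big\},
\]
on which the strain tends to infinity from the corresponding side. Since $S^\pm\le\tau_\infty$, formula \eqref{P} has the following consequence.

\begin{corollary}\label{grow}
In an entropy weak* solution, the positive part of $\mu'$ is concentrated on $Z^+\cap Z^-$. In particular, if $u(t,\cdot)$ is locally bounded for a.e.\ $t$, then $\mu(t)$ is nonincreasing.
\end{corollary}

\subsection{A Truncated Bernoulli Law}

Let $B$ and $\Psi$ be smooth functions and set $g=\Psi'\circ\tau$. Smooth solutions of \eqref{elast} satisfy
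\[
 \del_x\big(\Psi(S)\,B'(v)\big)-\del_t\big(g(u)\,B(v)\big)
 =\big(\Psi(S)\,B''(v)-g'(u)\,B(v)\big)\,\del_xv .
\]
For $g(u)=u$ and $B(v)=v$ this is Bernoulli's law in material coordinates. Shocks destroy the identity. However, the estimate obtained from it by bounding the term $g'B$ holds for all weak* solutions.

\begin{lemma}\label{bern}
Let $\Psi\in C^1(-\infty,\tau_\infty]$ be convex and vanish on $(-\infty,0]$, and suppose that $g=\Psi'\circ\tau$ has Lipschitz constant $\ell$. Let $B\in C^2(\RR)$, with $B$, $B'$ and $B''$ bounded. Given a weak* solution, set
\[
 \alpha^+=\int_0^1\theta\,B''(v_\theta)\,d\theta,\qquad
 \alpha^-=\int_0^1(1-\theta)\,B''(v_\theta)\,d\theta .
\]
Then, as measures on $Q$,
\begin{multline}\label{key}
 \Big|\del_x\big(\Psi(S)B'(v)\big)-\del_t\big(g(u)B(v)\big)
 -\big(\alpha^+\Psi(S^+)+\alpha^-\Psi(S^-)\big)\DD_xv\Big|\\
 \le\ell\,\|B\|_\infty\,|\DD_xv| .
\end{multline}
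\end{lemma}

\begin{proof}
The function $f=g(u)=\Psi'(S)$ is bounded, and for a.e.\ $t$ it has the one-sided limits $f^\pm=\Psi'(S^\pm)$ at every $x$. Write $\nu=|\DD_xv|$ and $\beta=\int_0^1B'(v_\theta)\,d\theta$.

We first claim that
\begin{equation}\label{ft}
 \Big|\iint_Q f\,\del_t\zeta\;dx\,dt\Big|\le\ell\int_Q|\zeta|\,d\nu
\end{equation}
for every $\zeta\in C_c(Q)$ with $\del_t\zeta\in L^1(Q)$. If $\zeta\in C^1_c(Q)$ and $h>0$ is small, then \eqref{var} gives
\[
 \Big|\iint\frac{f(t+h,x)-f(t,x)}h\,\zeta(t,x)\,dx\,dt\Big|
 \le\frac\ell h\int\!\!\int_t^{t+h}\!\!\int|\zeta(t,x)|\;|\DD_xv(r)|(dx)\,dr\,dt .
\]
Moving the difference quotient onto $\zeta$ and letting $h\to0$ gives \eqref{ft}. The general case follows by mollifying $\zeta$, because $f$ is bounded.

Next, for $\delta\ne0$ consider the one-sided average
\[
 v^\delta(t,x)=\int_0^1v(t,x+\theta\delta)\,d\theta .
\]
It is continuous on $Q$. By \eqref{ode},
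\[
 \del_tv^\delta=\frac{S(t,x+\delta)-S(t,x)}\delta ,
\]
and this is locally integrable because $\DD_xS\in L^1_{w*}$. For $\phi\in C_c^1(Q)$ we may therefore take $\zeta=\phi\,B(v^\delta)$ in \eqref{ft}. We get
\begin{equation}\label{del}
 \Big|\iint f\,B(v^\delta)\,\del_t\phi+\iint\phi\,f\,B'(v^\delta)\,\del_tv^\delta\Big|
 \le\ell\,\|B\|_\infty\int|\phi|\,d\nu .
\end{equation}
By Fubini's theorem, the second integral equals
\[
 \int_Q\Big(\int_0^1\big(\phi\,f\,B'(v^\delta)\big)(t,x-\theta\delta)\,d\theta\Big)\,d(\DD_xS)(t,x).
\]
Fix $0<\theta<1$, a time at which $v$ and $S$ are in $BV_{loc}$, and any $x$. As $\delta\to0+$, we have $f(t,x-\theta\delta)\to f^-$ and $v^\delta(t,x-\theta\delta)\to v_{1-\theta}$. As $\delta\to0-$, the limits are $f^+$ and $v_\theta$. The inner integral is bounded, and so converges to $\phi\,f^-\beta$ in the first case and to $\phi\,f^+\beta$ in the second. Passing to both limits in \eqref{del}, we find that $m:=\del_t(fB(v))$ is a Radon measure, and that
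\begin{equation}\label{both}
 \big|m-f^\pm\beta\,\DD_xS\big|\le\ell\,\|B\|_\infty\,\nu\qquad\text{for both signs.}
\end{equation}

By \eqref{chain}, $\DD_x\Psi(S)=\gamma\,\DD_xS$ with $\gamma=\int_0^1\Psi'(S_\theta)\,d\theta$. Since $\Psi'$ is monotone, $\gamma$ lies between $f^-$ and $f^+$. Thus $\gamma=\vartheta f^++(1-\vartheta)f^-$ for a Borel function $\vartheta$ with values in $[0,1]$. Combining the two inequalities \eqref{both} with these weights gives
\begin{equation}\label{mid}
 \big|m-\beta\,\DD_x\Psi(S)\big|\le\ell\,\|B\|_\infty\,\nu .
\end{equation}

Finally, for a.e.\ $t$,
\begin{equation}\label{leib}
 \DD_x\big(\Psi(S)B'(v)\big)=\beta\,\DD_x\Psi(S)+\big(\alpha^+\Psi(S^+)+\alpha^-\Psi(S^-)\big)\DD_xv .
\end{equation}
Off the countable set of jumps this is \eqref{chain}, because there $\beta=B'(v)$ and $\alpha^\pm=\frac12B''(v)$. At a jump it follows from the identities
\[
 B'(v^+)-\beta=\alpha^+[v],\qquad \beta-B'(v^-)=\alpha^-[v].
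\]
Together, \eqref{mid} and \eqref{leib} give \eqref{key}.
\end{proof}

\subsection{The Saturated Set}

The condition $G=\infty$ allows $\Psi$ to rise from $0$ to $1$ while the Lipschitz constant of $g$ is as small as we please. The next result does not use the entropy condition.

\begin{proposition}\label{sat}
If $\tau_\infty<\infty$ and $G=\infty$, then every weak* solution satisfies
\[
 |\DD_xv|(Z^+\cup Z^-)=0 .
\]
\end{proposition}

\begin{proof}
Set
\[
 G_n=\int_{u_0}^{u_0+n}(\tau_\infty-\tau)\,du,\qquad
 g_n(u)=\frac{\min\{(u-u_0)_+,\,n\}}{G_n},\qquad
 \Psi_n(s)=\int_0^sg_n\big(\tau^{-1}(r)\big)\,dr .
\]
Then $\Psi_n$ satisfies the hypotheses of Lemma~\ref{bern} with $\ell=1/G_n$, and $G_n\to\infty$. Integrating by parts,
\[
 \Psi_n(\tau_\infty)=\int_{u_0}^\infty g_n\,\tau'\,du=\int_{u_0}^\infty g_n'\,(\tau_\infty-\tau)\,du=1 ,
\]
so $0\le\Psi_n\le1$. Since $g_n(u)\le u/G_n$, we also have $\Psi_n(s)\to0$ for each $s<\tau_\infty$. It follows that $\Psi_n(S^\pm)\to\one_{Z^\pm}$ pointwise. Moreover, $u\in L^1_{loc}(Q)$, so both $g_n(u)$ and $\Psi_n(S)$ tend to zero in $L^1_{loc}(Q)$.

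Fix $k>0$, and apply Lemma~\ref{bern} with $\Psi=\Psi_n$ and $B(v)=-k^{-2}\cos kv$. As $n\to\infty$, the first two terms of \eqref{key} tend to zero as distributions, and the right side also tends to zero. By dominated convergence,
\[
 \big(\alpha^+\one_{Z^+}+\alpha^-\one_{Z^-}\big)\,\DD_xv=0 .
\]
Now let $k\to0$. Since $B''(v)=\cos kv$, we have $\alpha^\pm\to\frac12$ pointwise and boundedly. Hence $(\one_{Z^+}+\one_{Z^-})\,\DD_xv=0$, as claimed.
\end{proof}

\section{Examples of Fracture}\label{sec:ex}

In this section we assume $G<\infty$, and construct entropy solutions in which a crack opens from zero width.

\subsection{Separation of Two Layers}\label{sec:layers}

The first example uses only \eqref{hyp}. It consists of two copies of the classical hydrostatic profile, uniformly accelerated in opposite directions. For $0\le t\le2$, set
\begin{equation}\label{layers}
 u=\tau^{-1}(\tau_\infty-|x|),\qquad v=(1-t)\sgn x,\qquad \mu(t)=t\,(2-t)\,\delta_0 .
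\end{equation}
By \eqref{area}, $u$ is locally integrable, and hence so is $W(u)$. We compute
\begin{gather*}
 U'=2(1-t)\,\delta_0=\DD_xv,\qquad v'=-\sgn x=\DD_xS,\\
 \wh\eta\,'=(1-t)\,(2\tau_\infty\,\delta_0-dx)=\DD_x(vS).
\end{gather*}
Thus \eqref{layers} is an entropy weak* solution with $q=\infty$. It has $\mu(0)=0$, and $\mu(t)\neq0$ for $0<t<2$.

\subsection{Fracture of a Homogeneous Bar}

In \eqref{layers} the initial strain is already unbounded. We now start from constant strain. We assume that the material is softening and write $c=\sqrt{\tau'}$, so that $c'<0$ and $c(0+)=\infty$.

Fix $\lambda,\kappa>0$. For $x>0$ we look for a solution of the form
\begin{equation}\label{ansatz}
 u=\wh u(\xi),\qquad v=\wh v(\xi)-\kappa\log t,\qquad \xi=x/t .
\end{equation}
This is the standard reduction by a dilation combined with a Galilean shift; see~\cite{Ov} for the method. The system becomes
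\begin{equation}\label{red}
 \big(\xi^2-c^2(\wh u)\big)\,\wh u\,'=\kappa,\qquad \wh v\,'=-\xi\,\wh u\,' .
\end{equation}
We join a subsonic solution of the first equation to a supersonic one by a shock.

\begin{lemma}\label{inner}
The first equation of \eqref{red} has a decreasing solution $a:(0,\infty)\to(0,\infty)$, with $a(0+)=\infty$ and $\xi<c(a(\xi))$. Both $a$ and $\xi a'$ are integrable near $\xi=0$.
\end{lemma}

\begin{proof}
The inverse function $\Xi(u)$ should satisfy the Riccati equation
\begin{equation}\label{ric}
 \kappa\,\Xi'=\Xi^2-c^2(u).
\end{equation}
Let $\Xi_j$ be the solution with $\Xi_j(j)=0$, continued to the left. It is positive and decreasing in $u$ as long as it stays below $c$. At a point where $\Xi_j=c$ we would have $(c-\Xi_j)'=c'<0$, so there cannot be a largest such point in $(0,j)$. Thus $0<\Xi_j<c$ on all of $(0,j)$, and
\[
 \kappa\,\Xi_j(u)=\int_u^j(c^2-\Xi_j^2)\le\tau_\infty-\tau(u).
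\]
Solution curves do not cross, so $\Xi_j$ increases with $j$ to a solution $\Xi$ of \eqref{ric} on $(0,\infty)$. It satisfies
\[
 0<\Xi\le c,\qquad \kappa\,\Xi\le\tau_\infty-\tau .
\]
The same derivative computation shows that $\Xi<c$. Hence $\Xi'<0$, and $\Xi(\infty)=0$. If $\Xi$ were bounded near $0$, then integrating \eqref{ric} would give $\kappa\,\Xi(u)\ge-\tau(u)-C\to\infty$ as $u\to0$, which is absurd. So $\Xi(0+)=\infty$, and $a=\Xi^{-1}$ is defined on $(0,\infty)$. Finally, for any $\xi_1>0$,
\[
 \int_0^{\xi_1}\big(a(\xi)-a(\xi_1)\big)\,d\xi=\int_0^{\xi_1}\xi\,|a'|\,d\xi
 =\int_{a(\xi_1)}^\infty\Xi\,du\le\frac1\kappa\int_{a(\xi_1)}^\infty(\tau_\infty-\tau)\,du ,
\]
which is finite because $G<\infty$.
\end{proof}

\begin{lemma}\label{outer}
There are $\sigma>0$ and an increasing solution $b$ of the first equation of \eqref{red} on $[\sigma,\infty)$, with $b(\infty)=\lambda$ and $\xi>c(b(\xi))$, such that
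\begin{equation}\label{RH}
 a(\sigma)<b(\sigma),\qquad \sigma^2\big(b(\sigma)-a(\sigma)\big)=\tau(b(\sigma))-\tau(a(\sigma)).
\end{equation}
\end{lemma}

\begin{proof}
Solve $\kappa z'=c^2(u)z^2-1$ with $z(\lambda)=0$, to the left of $\lambda$. Let $(b_*,\lambda)$ be the maximal interval on which $cz<1$. There $z$ is positive and decreasing in $u$. Since $c(0+)=\infty$, we have $b_*>0$, and so $c(b_*)z(b_*)=1$. The function $1/z$ solves \eqref{ric} and increases from $\xi_*:=c(b_*)$ to $\infty$. Let $b$ be its inverse. It is continuous on $[\xi_*,\infty)$, and for $\xi>\xi_*$ it solves \eqref{red} with $\xi>c(b)$.

Because $c(a(\xi_*))>\xi_*=c(b_*)$, we have $a(\xi_*)<b_*$. Thus $b-a$ is positive and increasing on $[\xi_*,\infty)$. Set
\[
 F(\xi)=\xi^2(b-a)-\tau(b)+\tau(a).
\]
Strict concavity of $\tau$ gives $F(\xi_*)<0$. By \eqref{red},
\[
 F'=2\xi(b-a)+\big(\xi^2-c^2(b)\big)b'-\big(\xi^2-c^2(a)\big)a'=2\xi\,(b-a).
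\]
Hence $F$ increases to $\infty$, and it has a unique zero $\sigma>\xi_*$.
\end{proof}

\begin{proposition}\label{bar}
Suppose that the material is softening and $G<\infty$. For all $\lambda,\kappa>0$ there are $T>0$ and an entropy weak* solution with the data \eqref{data}, of class $q$ for every $q<\infty$, such that
\[
 \mu(t)=2\kappa\,t\,\log(T/t)\;\delta_0,\qquad 0<t\le T .
\]
The energy is continuous in $M_{loc}$ at $t=0$, and the only shocks are Lax shocks on the lines $x=\pm\sigma t$.
\end{proposition}

\begin{proof}
Let $\wh u=a$ on $(0,\sigma)$ and $\wh u=b$ on $(\sigma,\infty)$. Define $\wh v$ by \eqref{red} and the jump condition $[\wh v]=-\sigma[\wh u]$ at $\xi=\sigma$. For large $\xi$ we have $\wh v\,'=-\kappa/\xi+O(\xi^{-3})$, so we can fix the additive constant by requiring
\[
 \wh v(\xi)=-\kappa\log\xi+O(\xi^{-2}).
\]
By Lemma~\ref{inner}, $V=\wh v(0+)$ is finite. Define $u$ and $v$ by \eqref{ansatz} for $x>0$, and extend them to be even and odd in $x$, respectively. Set
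\[
 T=e^{1+V/\kappa},\qquad w(t)=2\kappa\,t\log(T/t),\qquad U=u\,dx+w\,\delta_0 .
\]
Then $w'(t)=2(V-\kappa\log t)$, which is the jump of $v$ at $x=0$.

The functions $\wh u$ and $\wh v$ are piecewise monotone, and $\wh u\ge a(\sigma)$. So on each bounded interval, $S(t)$ and its variation are bounded uniformly in $t$, while $v(t)$ and its variation are $O(1+|\log t|)$. Hence $\DD_xv$, $\DD_xS$ and $\DD_x(vS)$ lie in $L^q_{w*}$ for all $q<\infty$.

In $\{x\ne0\}$ the system holds by \eqref{red} and the Rankine-Hugoniot condition \eqref{RH}. The Lax inequalities $c(a(\sigma))>\sigma>c(b(\sigma))$ are part of the two lemmas. Energy is conserved away from the shocks, and each shock produces it at the constant rate
\[
 d=\sigma\int_{a(\sigma)}^{b(\sigma)}\Big(\tfrac12\big(\tau(a(\sigma))+\tau(b(\sigma))\big)-\tau(s)\Big)\,ds ,
\]
which is negative by concavity.

It remains to consider the line $x=0$. The functions $u$, $v$ and $\frac12v^2+W(u)$ are locally integrable in $Q$, and their time derivatives in $\{x\neq0\}$ have locally finite mass in $Q$. Using cutoffs which depend only on $x$, we see that their time derivatives in $Q$ are these same measures, with no mass on the line. Since $S^\pm(t,0)=\tau_\infty$, the atoms of $\DD_xv$, $\DD_xS$ and $\DD_x(vS)$ at $x=0$ are $w'$, $0$ and $\tau_\infty w'$. These match the atoms of $U'$, $v'$ and $\wh\eta\,'$. Thus \eqref{ode} holds, and
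\[
 \mc P=d\,(\delta_{\sigma t}+\delta_{-\sigma t})\le0 .
\]

Finally, $\wh u-\lambda$ is integrable near $0$ and vanishes at infinity, so $u(t)\to\lambda$ in $L^1_{loc}$ as $t\to0$. For $x>0$ we have $v+\kappa\log x=\wh v(\xi)+\kappa\log\xi$, and the right side is in $L^2(0,\infty)$. So $v(t)-v(0)\to0$ in $L^2$. As $W$ is Lipschitz on $[a(\sigma),\infty)$ and $w(0+)=0$, the energy also converges.
\end{proof}

\section{The Fracture Criterion}\label{sec:main}

\subsection{Characterization of Materials}

We can now combine the two preceding sections.

\begin{theorem}\label{main}
Let $\tau$ satisfy \eqref{hyp}, and fix $1\le q\le\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G=\infty$;
\item[(ii)] every entropy weak* solution satisfies $\mu(t)\le\mu(s)$ whenever $s\le t$;
\item[(iii)] every entropy weak* solution with $\mu(0)=0$ has $\mu\equiv0$.
\end{enumerate}
If the material is softening and $q<\infty$, then for each $\lambda>0$ these are also equivalent to:
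\begin{enumerate}
\item[(iv)] every entropy weak* solution with $U(0)=\lambda\,dx$ has $\mu\equiv0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). If $\tau_\infty=\infty$, then $\mu(t)=0$ for a.e.\ $t$, and so for all $t$ by \eqref{var}. Otherwise, the positive part of $\mu'$ is concentrated on $Z^+\cap Z^-$ by Corollary~\ref{grow}. By Lemma~\ref{prod} and Proposition~\ref{sat}, this set is null for $|\mu'|\le|\DD_xv|$. Hence $\mu'\le0$, which is (ii). Clearly (ii) implies (iii), and (iii) implies (iv). If (i) fails, then \eqref{layers} contradicts (iii), and for a softening material Proposition~\ref{bar} contradicts (iv).
\end{proof}

When $G=\infty$, the variation need not be integrable up to $t=0$. Suppose that $(U,v)$ is an entropy weak* solution on $[s,T]$ for every $s>0$, and that $U(s)$ tends weakly* to a measure $U^0$ as $s\to0$. From $\mu(t)\le\mu(s)\le U(s)$ we get $\mu(t)\le U^0$. Since $\mu(t)$ is singular, it is bounded by the singular part of $U^0$.

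\subsection{Comparison to Earlier Results}\label{sec:comp}

The calculation of~\cite[\S6.2]{MY} is the case of \eqref{P} in which the solution is piecewise smooth and the strain is finite at a single crack. It in turn contains the example of~\cite{GT}. Corollary~\ref{grow} extends that result to all weak* solutions. Theorem~\ref{main} shows that the assumption of finite strain can be dropped exactly when $G=\infty$.

Our convention for the energy does not affect ordinary cracks. With the energy of~\cite{MY}, the proof of \eqref{P} applies to countable sets $E$, so for $G=\infty$ the atomic part of $\mu$ is still nonincreasing. For the rest of $\mu$ the convention is needed. Let $K$ be the Cantor function, let $\alpha\ge u_0$, and take $U=\alpha\,dx+t\,\DD_xK$ and $v=K$. If the Cantor part carried no energy, this solution would have production $-\tau(\alpha)\,\DD_xK\le0$, whatever the material. With our convention the production is $(\tau_\infty-\tau(\alpha))\,\DD_xK$, and the solution is excluded. For $\tau_\infty<\infty$ its time reversal is an entropy solution, so the inequality in (ii) can be strict.

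For a softening material, \eqref{riem} implies $G<\infty$, because then $u\,c(u)$ is bounded at infinity and so $\int^\infty u\,c^2\,du<\infty$. In that case the solution of~\cite[\S4.5]{MY} fractures from piecewise constant data. If $\tau_\infty-\tau=u^{-\gamma}$, both conditions read $\gamma>1$, so for these laws our criterion is sharp even among Riemann data. In general the conditions differ. For the law
\begin{equation}\label{CYlaw}
 \tau_\infty-\tau(u)=\frac1{(1+u)\,\big(\log(1+u)\big)^{2s}},\qquad \tfrac12<s\le1,
\end{equation}
we have $G<\infty$, while \eqref{riem} fails.

We leave two questions open. First, when $G<\infty$ but \eqref{riem} fails, each of our examples has either unbounded initial strain or unbounded initial velocity. We do not know whether such a material can break when both are bounded. Second, we do not know whether (ii) holds for distributional solutions of unbounded variation which satisfy only the energy inequality. Formula \eqref{P} would then require strong traces at the crack. Talamini~\cite{Ta} obtains traces for bounded solutions of genuinely nonlinear systems which satisfy all entropy inequalities. Krupa~\cite{Kr} shows that with a single entropy the strong trace property can fail, for a law which is not softening. Proposition~\ref{rough} below is a partial result which needs no bound on the variation.

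\section{The Vacuum in Gas Dynamics}\label{sec:gas}

Consider a gas whose pressure $p=P(u)$ is a function of the specific volume $u$, with
\[
 P'<0<P'',\qquad P(0+)=\infty,\qquad P(\infty)=0 .
\]
With $\tau=P(1)-P$, system \eqref{elast} is the $p$-system. Here $\mu$ is the vacuum, $p=\tau_\infty-S$ and $G=\int_1^\infty P\,du$. The usual energy law differs from ours by $\tau_\infty$ times the first equation, so the entropy production is the same. The description of the vacuum by a measure in material coordinates goes back to Wagner~\cite{Wa}; see also Chen and Frid~\cite{CF}. Following~\cite{MY}, we call a weak* solution a \emph{natural vacuum solution} if, for a.e.\ $t$, we have $S^\pm=\tau_\infty$ at every point of $\supp\mu(t)$.

We first show that when $G=\infty$, the pressure cannot vanish on a material line for an interval of time.

\begin{proposition}\label{rough}
Let $U$ be a positive Radon measure on $Q$ whose absolutely continuous part has density $u>0$. Suppose that $v,\tau(u)\in L^1_{loc}(Q)$, and that $\del_tU=\del_xv$ and $\del_tv=\del_x\tau(u)$ as distributions. Let $0\le\chi\in C_c^\infty(0,T)$ with $\int\chi=1$. Then $\ol S(x)=\int\chi\,\tau(u)\,dt$ has a locally Lipschitz representative, and if $G=\infty$, then $\ol S<\tau_\infty$ everywhere.
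\end{proposition}

\begin{proof}
The equations give $\ol S\,''=\int\chi''\,U\,dt$. This is a Radon measure on $\RR$, so $\ol S$ is locally Lipschitz. If $\ol S(x_0)=\tau_\infty$, then $\ol S(x)\ge\tau_\infty-C|x-x_0|$ near $x_0$. Since $\tau$ is concave, Jensen's inequality gives
\[
 \int\chi\,u\,dt\ge\tau^{-1}\big(\tau_\infty-C|x-x_0|\big)
\]
for a.e.\ such $x$. The left side is locally integrable, so $G<\infty$ by \eqref{area}.
\end{proof}

\begin{corollary}\label{gas}
For the $p$-system the following hold.
\begin{enumerate}
\item[(a)] In an entropy weak* solution, $p=0$ almost everywhere with respect to the positive part of $\mu'$.
\item[(b)] In a natural vacuum solution for which $\mc P$ is defined, $\one_\Gamma\,\mc P=0$.
\item[(c)] There is a natural vacuum solution with $\mu\not\equiv0$ if and only if $\int_1^\infty P\,du<\infty$. In that case a vacuum forms, in an entropy solution, from data of constant density.
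\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Corollary~\ref{grow}.

Next, let $I$ be a bounded open interval and $\varphi\in C_c(I)$. The absolutely continuous function $t\mapsto\int\varphi\,d\mu(t)$ vanishes on $\{t:\mu(t)(I)=0\}$, so its derivative vanishes a.e.\ on that set. Using countably many $I$ and $\varphi$, we see that $\mu'(t)$ is carried by $\supp\mu(t)$ for a.e.\ $t$. In a natural vacuum solution, $\mu'$ is therefore concentrated on $Z^+\cap Z^-$, and (b) follows from \eqref{P}.

If moreover $G=\infty$, then Proposition~\ref{sat} gives $\mu'=0$, so $\mu$ is constant in time. Suppose that $x_0\in\supp\mu$. Then $S^\pm(t,x_0)=\tau_\infty$ for a.e.\ $t$. Since $\DD_xS\in L^1_{w*}$, it follows that $S\in L^1_{loc}(Q)$, and that $\ol S(x)\to\tau_\infty$ as $x\to x_0$. This contradicts Proposition~\ref{rough}, so $\mu=0$. If $G<\infty$, the solution of Proposition~\ref{bar} is a natural vacuum solution, which completes (c).
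\end{proof}

The vanishing of the pressure at a vacuum is imposed in~\cite{MY} as a separate condition. By (a), it is a consequence of the entropy condition wherever the vacuum expands. The pressure laws \eqref{CYlaw} are the isentropes of the gases introduced by Chen and Young~\cite{CY}, who showed that their Riemann problems never produce a vacuum. By (c), the $p$-system with each of these laws does produce one, from constant density and a logarithmically singular velocity.

\end{document}
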